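\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Thick obstacle: a short proof]
{Trapped modes near a thick obstacle:\\ a short proof and a corrected remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
A trapped mode is an eigenfunction of the Laplacian on a locally
perturbed infinite strip; the study of such modes goes back to
Rellich \cite{Rel}. Under Neumann boundary conditions the essential
spectrum fills the whole half-line, and one usually needs a symmetry
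to find them. In \cite{ELV} it was proved that many obstacles
symmetric about the axis of the strip support a trapped mode. Further
criteria for existence and absence were given in \cite{DP}, and the
modes of a long obstacle were counted in \cite{KPV}. Hawkins and
Parnovski \cite{HP} considered a {\em thick} obstacle: a rectangle of
length $2a$ which blocks a strip of width $2$, except for a gap of
width $\de$ along each wall. They found that, as $\de\to0$, the top
eigenvalue among the modes odd about the axis approaches the threshold
$\pi^2/4$ at the rate $\de^2$ if $a$ is not an integer, and at the
rate $\de^{2/3}$ if it is. They also computed the two constants.

The aim of this paper is to derive these asymptotics by one short
argument, valid for all $a$. We must say at once that the main theorem
of \cite{HP} cannot be proved exactly as stated: {\em its remainder
estimates, $O(\de^3)$ and $O(\de^{4/3})$, are false for every $a$}.
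(Throughout, we refer to the arXiv version of \cite{HP}; we have not
compared it with the journal text.) We prove that the leading terms
and their constants are correct, and we compute the next terms, which
are of order $\de^3\log(1/\de)$ and $\de\log(1/\de)$ respectively.
Thus we obtain the theorem with the best possible remainders. As was
anticipated in \cite{HP}, the second term comes from the higher
transversal modes.

The idea is that each of the two semistrips acts on the gap as a Robin
boundary condition, whose coefficient can be estimated from both
sides. This gives one elementary equation for the eigenvalue. There is
no need to separate even modes from odd ones, to distinguish $a\le1$
from $a>1$, or to compute Rayleigh quotients of specially tuned
families of functions. The arithmetic of $a$ enters only when the
equation is solved.

Several ingredients are borrowed. Cutting the domain at the ends of
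the gap, expanding in transversal modes and comparing with a
one-dimensional Robin problem all come from \cite{HP}, which builds on
the transference of energy in \cite{DP}. Mean values over the ends of
a thin channel are used for dumbbell domains in \cite{Arr}; see also
\cite{BL}. The logarithm is a planar instance of the end correction of
classical acoustics \cite{Ray}; for thin slits joining waveguides it
is obtained by matched expansions in, for example, \cite{CN}. The
logarithmic part of our test-function is the usual one from capacity
estimates. No result of these papers is needed in the proof, apart
from the standard facts recalled in section 2.

Section 2 fixes the notation and states Theorem \ref{main}. In section
3 we derive the equation for the eigenvalue. It is solved for
non-integer $a$ in section 4 and for integer $a$ in section 5.

\section{Preliminaries}
Fix $a>0$ and let $0<\de<1$. The upper half of the waveguide is
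\[
\Om=\bigl(\R\times(0,1)\bigr)\setminus\bigl([-a,a]\times(0,1-\de]\bigr).
\]
It consists of the {\em gap} $G=(-a,a)\times(1-\de,1)$ and two
semistrips. Let $L$ be the operator $-\Delta$ on $\Om$ with the
Dirichlet condition on $\{y=0\}$ and the Neumann condition elsewhere.
Its form domain consists of the functions in $H^1(\Om)$ which vanish
on $\{y=0\}$; we take all functions to be real. The eigenfunctions of
$L$, continued oddly in $y$, are trapped modes of the full waveguide,
and the essential spectrum of $L$ is $[\nu_1,\infty)$, where
$\nu_1=\pi^2/4$ (see \cite{ELV}). We denote the eigenvalues below
$\nu_1$ by $0<\la_1\le\la_2\le\dots$.

For $0<\la<\nu_1$ we write
\[
\la=k^2=\nu_1-\ka^2\quad(k,\ka>0),\qquad
q_D(u)=\iint_D\bigl(|\nabla u|^2-\la u^2\bigr).
\]
Let $N(\la)$ be the number of eigenvalues of $L$ strictly below $\la$.
By the mini-max principle \cite[\S XIII.1]{RS}, $N(\la)$ is the
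largest dimension of a subspace of the form domain on which $q_\Om$ is
negative definite. Finally, $\{a\}$ is the fractional part of $a$, and
\[
n=\lceil a\rceil,\qquad \La=\log(1/\de).
\]

\begin{thm}\label{main}
For all small enough $\de$ the operator $L$ has exactly $n$
eigenvalues below $\nu_1$. If $a\notin\N$ and $T=\tan(\pi\{a\}/2)$,
then
\begin{equation}\label{main1}
\la_n=\frac{\pi^2}{4}-\pi^2T^2\de^2-2\pi^2T^3\de^3\log\frac1\de+O(\de^3)
\end{equation}
as $\de\to0$. If $a\in\N$, then
\begin{equation}\label{main2}
\la_n=\frac{\pi^2}{4}-\Bigl(\frac{\pi^2}{a}\Bigr)^{2/3}\de^{2/3}
-\frac{2\pi}{3a}\,\de\log\frac1\de+O(\de)
\end{equation}
as $\de\to0$.
\end{thm}

\begin{rem}
Theorem 2.1 of \cite{HP} states these formulae without the logarithmic
terms, and with remainders $O(\de^3)$ and $O(\de^{4/3})$. The upper
bounds for $\la_n$ contained in that statement follow from
\eqref{main1} and \eqref{main2}. The lower bounds are contradicted by
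them, since the logarithmic terms have non-zero coefficients. The
faulty step is identified in Remark \ref{error}.
\end{rem}

\section{Arbitrary $a$}
We begin with the semistrips. In the coordinates $s=|x|-a$, $t=1-y$
each of them becomes $\Pi=(0,\infty)\times(0,1)$, and it meets the gap
along the {\em mouth} $\{s=0,\ 0<t<\de\}$. Let $H$ be the space of
functions $v\in H^1(\Pi)$ vanishing at $t=1$, and put
\[
\bar v=\frac1\de\int_0^\de v(0,t)\,dt,\qquad
R=\frac2\ka+\frac2\pi\La.
\]
Note that $R\to\infty$ as $\de\to0$, uniformly in $\la$. The first
lemma says that the cost of having the value $1$ on the mouth is
about $1/R$.

\begin{lem}\label{strip}
There is an absolute constant $C$ such that the following holds for
all small enough $\de$ and all $\la\in(0,\nu_1)$.
\begin{enumerate}
\item[(i)] Every $v\in H$ satisfies $q_\Pi(v)\ge\bar v^2/(R+C)$.
\item[(ii)] If $\ka\ge\de^2$, there is $V\in H$ which equals $1$ on
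the mouth and satisfies $q_\Pi(V)\le1/(R-C)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $v=\sum_{m\ge0}v_m(s)\sqrt2\cos\om_mt$, where
$\om_m=(m+\frac12)\pi$, and put $\ka_m=(\om_m^2-\la)^{1/2}$. Then
$\ka_0=\ka$ and $\ka_m\ge\pi m$. Since
$(v_m')^2+\ka_m^2v_m^2\ge-\ka_m(v_m^2)'$, we have
\[
q_\Pi(v)=\sum_{m\ge0}\int_0^\infty\bigl((v_m')^2+\ka_m^2v_m^2\bigr)ds
\ge\sum_{m\ge0}\ka_mv_m(0)^2 .
\]
Also $\bar v=\sum c_mv_m(0)$ with
$c_m=\sqrt2\sin(\om_m\de)/(\om_m\de)$. The Cauchy--Schwarz inequality
gives $\bar v^2\le q_\Pi(v)\sum c_m^2/\ka_m$, and
\[
\sum_{m\ge0}\frac{c_m^2}{\ka_m}\le\frac2\ka
+\sum_{1\le m\le1/\de}\frac{2}{\pi m}
+\sum_{m>1/\de}\frac{2}{\pi m^3\de^2}\le R+2 .
\]

(ii) The function $\Phi(s,t)=\frac2\ka e^{-\ka s}\cos\frac{\pi t}2$
belongs to $H$, solves $-\Delta\Phi=\la\Phi$, and satisfies the
Neumann condition at $t=0$. Green's formula therefore gives, for the
bilinear form associated with $q_\Pi$,
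\begin{equation}\label{green}
q_\Pi(\Phi,v)=2\int_0^1v(0,t)\cos\frac{\pi t}2\,dt\qquad(v\in H).
\end{equation}
In particular, $q_\Pi(\Phi)=2/\ka$. We add to $\Phi$ a continuous
function of $r=\sqrt{s^2+t^2}$, namely
\[
w(r)=\begin{cases}
h-\Phi(0,r),& r\le\de,\\
\frac2\pi\log\frac1r,& \de\le r\le1,\\
0,& r\ge1,
\end{cases}
\qquad\text{where } h=\Phi(0,\de)+\frac2\pi\La .
\]
Then $w\in H$, and $\Phi+w=h$ on the mouth. For $r<\de$ the assumption
$\ka\ge\de^2$ gives
\[
0\le w'(r)=\frac\pi\ka\sin\frac{\pi r}2\le\frac5\de .
\]
It follows that $R-h=w(\de)-w(0)\le5$, and that
$w(r)\le\frac2\pi\log\frac1r$ for all $r\in(0,1)$. Using \eqref{green}
and polar coordinates, we get
\begin{gather*}
q_\Pi(\Phi,w)\le\frac4\pi\int_0^1\log\frac1t\,dt=\frac4\pi,\\
q_\Pi(w)\le\frac\pi2\int_0^1w'(r)^2\,r\,dr\le\frac2\pi\La+20 .
\end{gather*}
Hence $q_\Pi(\Phi+w)\le R+23$. As soon as $R>33$, the function
$V=(\Phi+w)/h$ satisfies
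\[
q_\Pi(V)\le\frac{R+23}{(R-5)^2}\le\frac1{R-33}.
\]
So $C=33$ serves for both statements.
\end{proof}

\begin{rem}\label{error}
The lower bound in \cite{HP} rests on inequality (3.18) there. In our
notation it is used in the form
$q_\Pi(v)\ge\frac{\ka}{2\de}\int_0^\de v(0,t)^2dt$, with $\ka$ of
order $\de$. This fails for $v=V$, because $1/(R-C)<\ka/2$ for small
$\de$. The reason is that formula (3.23) of \cite{HP} treats the
transversal modes as orthogonal on the mouth, whereas they are
orthogonal only on the whole cross-section.
\end{rem}

Next we compare $L$ with a problem on an interval. For $\ell>0$ and
$f\in H^1(-a,a)$ put
\[
p_\ell(f)=\int_{-a}^a\bigl((f')^2-\la f^2\bigr)dx
+\frac{f(a)^2+f(-a)^2}{\ell}.
\]
This form corresponds to the Robin problem $-f''=\mu^2f$,
$f(\pm a)\pm\ell f'(\pm a)=0$, whose eigenvalues $\mu^2$ are positive.
The solution satisfying the condition at $-a$ is
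$\sin\bigl(\mu(x+a)+\arctan(\mu\ell)\bigr)$. It satisfies the
condition at $a$ exactly when
\[
\theta(\mu,\ell):=a\mu+\arctan(\mu\ell)
\]
is a multiple of $\pi/2$. As $\mu$ runs over $(0,\infty)$, the
function $\theta$ increases from $0$ to $\infty$, so the $j$th
eigenvalue is given by $\theta(\mu,\ell)=j\pi/2$. By the mini-max
principle, {\em $p_\ell$ is negative definite on some $j$-dimensional
subspace if and only if $\theta(k,\ell)>j\pi/2$.}

\begin{lem}\label{compare}
Put $\ell_\pm=\de(R\pm C)$. For all small enough $\de$, all
$\la\in(0,\nu_1)$ and all $j\ge1$ we have:
\begin{enumerate}
\item[(i)] if $N(\la)\ge j$, then $\theta(k,\ell_+)>j\pi/2$;
\item[(ii)] if $\ka\ge\de^2$ and $\theta(k,\ell_-)>j\pi/2$, then
$N(\la)\ge j$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Given $u$ in the form domain, let
$f(x)=\de^{-1}\int_{1-\de}^1u(x,y)\,dy$. The function $u-f$ has mean
zero on each cross-section of $G$. Hence
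\[
q_G(u)=q_G(f)+q_G(u-f),
\]
and the Poincar\'e inequality in $y$ gives
$q_G(u-f)\ge(\pi^2\de^{-2}-\la)\iint_G(u-f)^2\ge0$. The means of $u$
over the two mouths are $f(\pm a)$, so Lemma \ref{strip}(i) yields
\[
q_\Om(u)\ge\de\,p_{\ell_+}(f).
\]
If $q_\Om$ is negative definite on a $j$-dimensional subspace, the
linear map $u\mapsto f$ is therefore injective on it, and $p_{\ell_+}$
is negative definite on the image.

(ii) Given $f\in H^1(-a,a)$, let $u=f(x)$ in $G$ and $u=f(\pm a)V$ in
the two semistrips. Then $u$ lies in the form domain, the map
$f\mapsto u$ is linear and injective, and Lemma \ref{strip}(ii) yields
\[
q_\Om(u)\le\de\,p_{\ell_-}(f).
\]
So $q_\Om$ is negative definite on the image of any subspace on which
$p_{\ell_-}$ is.
\end{proof}

We can now count the eigenvalues. We always have
$\theta(k,\ell_+)<(a+1)\pi/2\le(n+1)\pi/2$, so $N(\la)\le n$ for every
$\la<\nu_1$. On the other hand, take $\ka=\de^2$ and let $\de\to0$.
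Then $k\to\pi/2$ and $\ell_-\to\infty$, so
$\theta(k,\ell_-)\to(a+1)\pi/2>n\pi/2$. Thus for small $\de$ there are
exactly $n$ eigenvalues below $\nu_1$, and $\la_n<\nu_1-\de^4$.

From now on $k$, $\ka$ and $\ell_\pm$ correspond to $\la=\la_n$; in
particular, $\ka>\de^2$. Since $N(\la_n)<n$, part (ii) of Lemma
\ref{compare} gives $\theta(k,\ell_-)\le n\pi/2$. Applying part (i) to
$\la>\la_n$ and letting $\la\downarrow\la_n$, we get
$\theta(k,\ell_+)\ge n\pi/2$. Hence $\theta(k,\ell)=n\pi/2$ for some
$\ell\in[\ell_-,\ell_+]$. With $\eps=\pi/2-k$, this reads
\begin{equation}\label{key}
\arctan(k\ell)=\frac\pi2(n-a)+a\eps,\qquad
\ell=\frac{2\de}{\ka}+\frac2\pi\de\La+O(\de).
\end{equation}

It remains to solve \eqref{key}; the constants in the $O$-terms will
depend only on $a$. Since $\eps=\ka^2/(\pi/2+k)\ge\ka^2/\pi$, equation
\eqref{key} gives $a\ka^2/\pi\le k\ell$. Therefore
$\ka^3=O(\ka\ell)=O(\de\La)$, and so
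\begin{equation}\label{apriori}
\ka\La\to0,\qquad k=\frac\pi2+O(\ka^2),\qquad
\eps=\frac{\ka^2}{\pi}+O(\ka^4).
\end{equation}

\section{$a\notin\N$}
Here $n-a=1-\{a\}\in(0,1)$, so $\tan\frac\pi2(n-a)=1/T$. By
\eqref{key} and \eqref{apriori} we have $\ell=2/(\pi T)+O(\ka^2)$,
that is,
\[
\frac{\pi T\de}{\ka}=1-T\de\La+O(\de+\ka^2).
\]
The right-hand side tends to $1$. Hence $\ka=O(\de)$, the error term
is $O(\de)$, and
\[
\ka^2=\pi^2T^2\de^2\bigl(1+2T\de\La+O(\de)\bigr).
\]
Since $\la_n=\pi^2/4-\ka^2$, this is \eqref{main1}.

\section{$a\in\N$}
Here $n=a$, and \eqref{key} and \eqref{apriori} give
$\ell=k^{-1}\tan(a\eps)=2a\ka^2/\pi^2+O(\ka^4)$. We substitute the
expression for $\ell$ from \eqref{key} and multiply by $\ka/(2\de)$.
With $\rho=(\pi^2\de/a)^{1/3}$, the result is
\[
\Bigl(\frac\ka\rho\Bigr)^3\bigl(1+O(\ka^2)\bigr)
=1+\frac{\ka\La}{\pi}+O(\ka).
\]
Since $\ka\La\to0$, this shows first that $\ka/\rho\to1$, and then
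that $\ka=\rho+O(\rho^2\La)$. As $\rho\La^2\to0$, it follows that
$(\ka/\rho)^3=1+\rho\La/\pi+O(\rho)$. Raising this to the power $2/3$,
we obtain
\[
\ka^2=\rho^2+\frac{2}{3\pi}\rho^3\La+O(\rho^3)
=\Bigl(\frac{\pi^2}{a}\Bigr)^{2/3}\de^{2/3}+\frac{2\pi}{3a}\de\La+O(\de).
\]
This is \eqref{main2}, and Theorem \ref{main} is proved. \qed

\end{document}
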